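\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\usepackage[headings]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{mainprop}{Proposition \ref{prop:trichotomy}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tw}{tw}

\title{A Short Proof that Abelian Subgroups of $\Out(F_n)$ are Undistorted}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short, self-contained proof of Wigglesworth's theorem that
  every abelian subgroup of $\Out(F_n)$ is undistorted.  An induction
  on rank shows that a fixed power of any outer automorphism is
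  trivial, doubles the length of some conjugacy class at each iterate,
  or acts as a twist on three elements of $F_n$.  No relative train
  track maps are used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A finitely generated subgroup $H$ of a finitely generated group $G$ is
called \emph{undistorted} when word length in $H$ is bounded by a
linear function of word length in $G$.  To prove such a bound one
usually looks for height functions, that is, quantities which a
generator of $G$ can change only slightly and which long elements of
$H$ change a great deal.  We use two of them, the logarithm of the
length of a conjugacy class and a twisting number.

Let $F_n$ be the free group of rank $n\geq 2$ and $\Out(F_n)$ its
group of outer automorphisms.  The distortion problem for $\Out(F_n)$
is modeled on the one for mapping class groups, where it was treated
by Farb, Lubotzky and Minsky \cite{FLM}.  Alibegovi\'c \cite{Ali}
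settled the case of cyclic subgroups of $\Out(F_n)$, and Wigglesworth
\cite{Wig} that of arbitrary abelian subgroups.  Our purpose is to
give a simpler proof of the latter result.

\begin{mainthm}
  Every abelian subgroup of $\Out(F_n)$ is finitely generated and
  undistorted.
\end{mainthm}

The proof in \cite{Wig} is built on Feighn and Handel's completely
split train track maps and their description of abelian subgroups
\cite{FH-AB,FH-Recog}.  The shortest earlier proof we know of is due
to Button \cite[Corollary 4.4]{But}.  Adapting ideas of Conner
\cite{Con}, he observed that the theorem follows from Alibegovi\'c's
uniform lower bound on translation lengths in $\Out(F_n)$.  (A
quasi-convexity statement for abelian subgroups already appears in
\cite{Ali}.)  That lower bound carries all of the difficulty.  Its
proof in \cite{Ali} quotes the growth dichotomy and the gap in growth
rates from \cite{BH}, the existence of a bounded unipotent power of a
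polynomially growing automorphism, bounded cancellation, and the
improved relative train track maps of \cite{BFH}, including the
eventual splitting of paths into edges and exceptional paths.

We keep Button's reduction and prove the lower bound from scratch.
Say that $\psi\in\Out(F_n)$ \emph{doubles} if the length of some
conjugacy class grows at least like $2^k$ under $\psi^k$.  Say that
$\psi$ \emph{twists} if some lift $\Psi\in\Aut(F_n)$ satisfies
\begin{equation*}
  \Psi(u)=u,\qquad \Psi(g)=ugu^{-1},\qquad \Psi(h)=h,
\end{equation*}
where $u$ commutes with neither $g$ nor $h$.  It is easy to see that
either property forces translation length at least $1$.  The machinery
listed above is replaced by the following statement.

\begin{mainprop}
  There is an integer $m_n\geq 1$ such that, for every
  $\phi\in\Out(F_n)$, the power $\phi^{m_n}$ is trivial, doubles, or
  twists.
\end{mainprop}

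What makes this easy to prove is that both properties are inherited
from invariant free factors.  By induction we need only consider an
automorphism that preserves a one-edge free splitting and is inner on
the vertex groups, and there $u$, $g$ and $h$ can be written down.  We
never have to follow the iterates of a polynomially growing path.

One piece of train track theory remains.  To find the invariant
splitting we run the folding argument of Bestvina and Handel
\cite[\S1]{BH} on free splittings, as has been done in
\cite{FM,Lym}; the resulting dichotomy, together with an induction on
rank for growth types, is sketched by Mutanguha \cite[\S2]{Mut}.  We
prove the version we need in full, shortening it by minimizing over
all free splittings at once and by making all the folds in one step.
Of our height functions, the first is taken from \cite{Ali} and the
second is a variant of the relative twisting of Clay and Pettet
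\cite{CP}.  Besides standard facts about trees, nonnegative matrices
and lattices, we quote only the Culler--Vogtmann bound on
cohomological dimension \cite{CV}.  It is needed only for the
assertion of finite generation.

Section \ref{sec:prelim} fixes notation.  In section \ref{sec:heights}
we estimate the two height functions, and in section \ref{sec:split}
we produce the invariant splitting.  The induction is carried out in
section \ref{sec:cyclic}, and section \ref{sec:general} passes from
cyclic subgroups to abelian ones.

\section{Preliminaries}
\label{sec:prelim}

Fix a basis $X=\{x_1,\ldots,x_n\}$ of $F=F_n$ and write $\|g\|$ for
the cyclically reduced length of $g\in F$.  Changing the basis
changes $\|\cdot\|$ by a bounded factor.  We use Nielsen's generators
for $\Out(F)$: the classes of the automorphisms that permute or invert
elements of $X$, and of the two automorphisms that send $x_1$ to
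$x_1x_2^{\pm1}$ and fix the rest of $X$.  The word length of $\phi$ is
$|\phi|$ and its \emph{translation length} is
$\tau(\phi)=\lim_{k\to\infty}|\phi^k|/k$.  The triangle inequality
gives
\begin{equation}\label{eq:tau}
  \tau(\phi)\leq|\phi|,\qquad \tau(\phi^k)=|k|\,\tau(\phi),\qquad
  \tau(\phi\psi)\leq\tau(\phi)+\tau(\psi)\ \text{ if }\phi\psi=\psi\phi .
\end{equation}

By an \emph{$F$-tree} we mean a simplicial tree on which $F$ acts with
finitely many orbits of edges, with no global fixed point, and so that
no nontrivial element maps an edge to itself.  A vertex with
nontrivial stabilizer then has infinite valence.  The tree is
\emph{minimal} if it has no proper invariant subtree.  By Bass--Serre
theory \cite{Ser}, $F$ is the free product of the fundamental group of
the quotient graph and the vertex groups $F_v$, one for each vertex
$v$ of the quotient.

A minimal $F$-tree without vertices of valence two has $d\leq 3n-3$
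orbits of edges.  Indeed, a vertex of the quotient with $F_v=1$ has
valence at least three, so
\begin{equation*}
  n-1=\sum_v\Bigl(\rk F_v+\tfrac12\val(v)-1\Bigr)
  \geq\sum_v\tfrac16\val(v)=\tfrac13 d .
\end{equation*}

A \emph{representative} of $\Phi\in\Aut(F)$ is a pair $(T,f)$, where
$T$ is an $F$-tree and $f\colon T\to T$ takes vertices to vertices,
takes edges to edge paths, and satisfies $f(gx)=\Phi(g)f(x)$.  The
edge paths may be trivial and may backtrack.  For example, $\Phi$ has
a representative on the Cayley tree.  Choose edges $e_1,\ldots,e_d$,
one in each orbit.  The \emph{transition matrix} $M$ has as its entry
$M_{ij}$ the number of times that $f(e_i)$ crosses a translate of
$e_j$, in either direction.  Its spectral radius is denoted
$\lambda(f)$.  Note that $M\neq0$, since the image of a constant $f$
would be a global fixed point.

A nonnegative $d\times d$ matrix $M$ is \emph{irreducible} if for all
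$i,j$ some positive power of $M$ has nonzero $(i,j)$ entry.  Writing
$\lambda$ for the spectral radius, we recall the following from
Perron--Frobenius theory \cite{Sen}.
\begin{description}
\item[(PF1)] Principal submatrices of $M$ have spectral radius at most
  $\lambda$.  If $M$ is irreducible, then the inequality is strict for
  proper principal submatrices, and $M$ has positive left and right
  eigenvectors with eigenvalue $\lambda$.
\item[(PF2)] If $v$ is a positive vector with $Mv\leq\mu v$ or
  $vM\leq\mu v$, then $\lambda\leq\mu$.  The same holds with all three
  inequalities reversed.
\item[(PF3)] If $M$ is irreducible and integral, its entries are at
  most $\lambda^d$.
\end{description}
For (PF3), take $v>0$ with $Mv=\lambda v$.  Then
$M_{ij}\leq\lambda v_i/v_j$.  In particular $v_j\leq\lambda v_i$
whenever $M_{ij}\neq0$, so irreducibility bounds every ratio $v_i/v_j$
by $\lambda^{d-1}$.

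\section{Two Height Functions}
\label{sec:heights}

We begin with the two kinds of behavior that the height functions will
detect.

\begin{defn}\label{def:double-twist}
  An element $\psi\in\Out(F)$ \emph{doubles} if there are $g\in F$ and
  $c>0$ with $\|\psi^k(g)\|\geq c\,2^k$ for all $k\geq0$.  It
  \emph{twists} if there are a lift $\Psi\in\Aut(F)$ and elements
  $u,g,h\in F$ such that $u$ commutes with neither $g$ nor $h$, and
  $\Psi(u,g,h)=(u,ugu^{-1},h)$.
\end{defn}

Both properties pass to positive powers.  For twisting, replace $u$ by
the corresponding power of $u$, which has the same centralizer.  Both
are also inherited from free factors: if a lift $\Psi$ of $\psi$
preserves a free factor $A$, and the class of $\Psi|_A$ in $\Out(A)$
doubles or twists, then so does $\psi$.  This is because a basis of
$A$ extends to a basis of $F$, and an inner automorphism of $A$
extends to an inner automorphism of $F$.

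\begin{lemma}\label{lem:heights}
  If $\psi$ doubles or twists, then $\tau(\psi)\geq1$.
\end{lemma}

\begin{proof}
  A generator multiplies $\|\cdot\|$ by at most $2$.  So if $\psi$
  doubles, then $c\,2^k\leq 2^{|\psi^k|}\|g\|$ for all $k\geq 0$, and
  $\tau(\psi)\geq1$.

  For the other case, consider triples $(u,g,h)$ in which $u$ commutes
  with neither $g$ nor $h$.  Let $T$ be an $F$-tree with free action
  and edges of length one.  Each $y\neq1$ has an axis in $T$, with
  repelling and attracting ends $y^-$ and $y^+$.  If $y$ does not
  commute with $u$, then the ends $u^-,u^+,y^+$ are distinct.  Let
  $p(y)$ be the center of the tripod they span, a point on the axis of
  $u$.  Orient this axis toward $u^+$ and define
  \begin{equation*}
    \tw_T(u,g,h)=\frac{\text{signed distance from }p(h)\text{ to }p(g)}
    {\text{translation length of }u\text{ in }T}.
  \end{equation*}
  This number is unchanged when $u,g,h$ are conjugated simultaneously.
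  Since $p(u^kgu^{-k})=u^kp(g)$,
  \begin{equation}\label{eq:twist}
    \tw_T(u,u^kgu^{-k},h)=\tw_T(u,g,h)+k .
  \end{equation}

  Suppose that $T$ is obtained from another such tree $\widehat T$ by
  collapsing the lifts of a non-loop edge of the quotient graph.  The
  collapse is equivariant and maps lines monotonically onto lines, so
  it takes centers of tripods to centers of tripods.  If $p(g)$ lies
  between $u^jp(h)$ and $u^{j+1}p(h)$ in $\widehat T$, it therefore
  does so in $T$.  In other words, for $j\in\mathbb{Z}$,
  $\tw_{\widehat T}\in[j,j+1]$ implies $\tw_T\in[j,j+1]$.  Hence two
  collapses of the same $\widehat T$ give twisting numbers that differ
  by at most $1$.

  Let $R$ be the Cayley tree of $X$, and let $\alpha$ be one of
  Nielsen's automorphisms.  Then
  $\tw_R(\alpha(u,g,h))=\tw_{R'}(u,g,h)$, where $R'$ is the Cayley
  tree of $\alpha^{-1}(X)$.  If $\alpha$ permutes or inverts basis
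  elements, then $R'=R$.  Otherwise $R$ and $R'$ are collapses of the
  same tree.  To see this, take two vertices joined by three edges
  $a,b,c$, attach loops $x_3,\ldots,x_n$ at their common initial
  vertex, and mark the graph by $x_1=a\bar b$ and
  $x_2^{\pm1}=b\bar c$.  Collapsing $b$ gives the rose of $X$, and
  collapsing $c$ gives the rose of $\{x_1x_2^{\pm1},x_2,\ldots,x_n\}$.
  Thus $\alpha$ changes $\tw_R$ by at most $1$, and inner
  automorphisms do not change it.  If $\psi$ twists, with $\Psi$ and
  $(u,g,h)$ as in Definition \ref{def:double-twist}, then
  \eqref{eq:twist} gives
  \begin{equation*}
    k=\tw_R\bigl(\Psi^k(u,g,h)\bigr)-\tw_R(u,g,h)\leq|\psi^k|
  \end{equation*}
  for all $k\geq 0$.  Again $\tau(\psi)\geq1$.
\end{proof}

\section{Automorphisms Virtually Double or Split}
\label{sec:split}

This section supplies the splitting on which the induction is based.

\begin{prop}\label{prop:split}
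  Let $\phi\in\Out(F)$ and $q=(6n)!$.  Either $\phi^q$ doubles, or it
  has a lift $\Psi$ for which one of the following holds:
  \begin{enumerate}
  \item[(a)] $F=A*B$ with $A,B\neq1$, $\Psi(A)=A$ and $\Psi(B)=B$;
  \item[(b)] $F=A*\langle t\rangle$ with $\Psi(A)=A$ and
    $\Psi(t)\in tA$.
  \end{enumerate}
\end{prop}

Fix a lift $\Phi$ of $\phi$.  Following \cite{BH}, we choose a
representative with the least possible spectral radius.  We will twice
use this observation: if $(T,f)$ is a representative and $r$ is the
nearest point retraction onto a proper invariant subtree $T'$, then
$(T',r\circ f)$ is a representative whose transition matrix is a
proper principal submatrix of that of $f$.

\begin{lemma}\label{lem:minimizer}
  The infimum of $\lambda(f)$ over all representatives of $\Phi$ is
  attained by some $(T,f)$ in which $T$ is minimal, $T$ has at most
  $3n-3$ orbits of edges, and the transition matrix is irreducible.
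\end{lemma}

\begin{proof}
  Given a representative $(T_0,f_0)$, choose a representative $(T,f)$
  with $\lambda(f)\leq\lambda(f_0)$ and with as few orbits of edges as
  possible.  We show that it has the three listed properties.  This
  suffices, because by (PF3) only finitely many irreducible integer
  matrices of size at most $3n-3$ have spectral radius below a given
  bound.

  The tree $T$ is minimal, by the observation above and (PF1).  If the
  transition matrix $M$ were not irreducible, some nonempty proper
  union of edge orbits would be mapped into itself by $f$.  Collapse
  each component of this union to a point.  The resulting tree is
  minimal and has an edge, so it is an $F$-tree.  The map $f$ descends
  to it, and the new matrix is a proper principal submatrix of $M$,
  contrary to our choice.

  It remains to exclude a vertex $v$ of valence two.  The edges
  $e_1,e_2$ at $v$ would lie in different orbits, since otherwise the
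  quotient graph would be a circle and $F$ would be cyclic.  Let $w$
  be a positive left eigenvector of $M$, and number the two edges so
  that $w_1\leq w_2$.  Remove the orbit of $v$ from the vertex set, so
  that $e_1\cup e_2$ becomes one edge $E$ of a tree $\overline T$.
  Let $r\colon T\to\overline T$ be the equivariant map that stretches
  $e_1$ over $E$, crushes $e_2$ to a vertex, and is the identity
  outside the translates of $E$.  Then $(\overline T,r\circ f)$ is a
  representative.  Its matrix $\overline M$ is obtained from $M$ by
  adding the second row to the first and then deleting the second row
  and column.  If $\overline w$ is $w$ with its second entry deleted,
  then $w_1\leq w_2$ gives
  $\overline w\,\overline M\leq\lambda(f)\,\overline w$.  By (PF2),
  this again contradicts our choice.
\end{proof}

Fix such a pair $(T,f)$, with matrix $M$ and $\lambda=\lambda(f)$.
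Give the edges of $T$ the lengths prescribed by a positive right
eigenvector of $M$, and parametrize $f$ at constant speed on each
edge.  Then $f$ multiplies the length of every path by $\lambda$.

\begin{lemma}\label{lem:no-backtracking}
  If $\lambda>1$, then every iterate of $f$ is injective on every
  edge.
\end{lemma}

\begin{proof}
  Let $T_N$ be the subdivision of $T$ at the $f^N$-preimages of the
  vertices.  Each edge of $T_N$ is mapped homeomorphically by $f^N$
  onto an edge of $T$.  It follows that these edges have length
  $O(\lambda^{-N})$, and that $(T_N,f)$ is a representative with
  irreducible transition matrix.

  Suppose $f^k$ is not injective on an edge $e$.  Then the edge path
  $f^k(e)$ backtracks at the image of some interior point $x$ of $e$.
  For $N\geq k$, the point $x$ is a vertex of $T_N$ of valence two.
  Let $\alpha$ and $\beta$ be the edges of $T_N$ that start at $x$,
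  parametrized by arc length.  Their images under $f^k$ are edges of
  $T_{N-k}$ that start in the same direction, so $f^k\alpha=f^k\beta$.
  For $0\leq j<k$, the paths $f^j\alpha$ and $f^j\beta$ are embedded
  and start at $f^j(x)$.  The orbit $Fx$ is closed and discrete, so we
  may take $N$ large enough that
  \begin{equation}\label{eq:short}
    \text{these paths meet $Fx$ at most in their initial points.}
  \end{equation}

  Let $T'$ be the quotient of $T_N$ by the identifications
  \begin{equation*}
    g\cdot f^j\alpha(s)\sim g\cdot f^j\beta(s)
    \qquad(g\in F,\ 0\leq j<k,\ \text{all }s).
  \end{equation*}
  Identified points have the same image under $f^N$.  So the paths
  $f^j\alpha$ and $f^j\beta$ are glued edge to edge, preserving
  lengths, and $f^N$ induces a $\Phi^N$-equivariant map $T'\to T$ that
  takes each edge homeomorphically to an edge.  The two paths start at
  the same vertex, so the gluing is a sequence of equivariant folds
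  and $T'$ is a tree \cite{Sta}.  The map to $T$ shows that it is an
  $F$-tree.

  The map $f$ carries the identifications of index $j$ to those of
  index $j+1$, and those of index $k-1$ to equalities.  It therefore
  descends to a representative $(T',f')$.  The matrix of $f'$ is
  irreducible because that of $(T_N,f)$ is.  Its spectral radius is
  $\lambda$ by (PF2), since $f'$ multiplies edge lengths by $\lambda$.

  By \eqref{eq:short}, $x$ is identified with no other point, while
  the two edges at $x$ are glued together.  So $T'$ has a vertex of
  valence one and is not minimal.  Retracting to a proper invariant
  subtree and using the strict inequality in (PF1), we obtain a
  representative with spectral radius less than $\lambda$.  This is a
  contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
  Let $d\leq3n-3$ be the number of orbits of edges of $T$.  No edge
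  has trivial image, since $M$ is irreducible.

  Suppose first that some $f(e_i)$ consists of more than one edge.
  For every edge $e$ there is $0\leq j<d$ such that $f^j(e)$ crosses a
  translate of $e_i$.  So all row sums of $M^d$ are at least $2$, and
  $\lambda^d\geq2$ by (PF2).  By Lemma \ref{lem:no-backtracking},
  $f^k(e)$ is an embedded segment on which all iterates of $f$ are
  injective.  For large $k$ it crosses two distinct oriented edges
  $\epsilon$ and $g\epsilon$ in the same orbit.  Let $\sigma$ be the
  subsegment that begins with $\epsilon$ and ends with $g\epsilon$.
  The translates $g^i\sigma$ cover the axis of $g$, and consecutive
  ones overlap in an edge.  Hence $f^j$ is locally injective on this
  axis and maps it onto the axis of $\Phi^j(g)$.  The translation
  length of $\Phi^j(g)$ in $T$ is thus $\lambda^j$ times that of $g$.
  Translation length in $T$ is at most a constant multiple of
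  $\|\cdot\|$, so $\|\phi^j(g)\|\geq c\lambda^j$ for some $c>0$ and all
  $j\geq0$.  Since $q\geq d$, the power $\phi^q$ doubles.

  Suppose now that $f$ maps each edge to a single edge.  Then $M$ is a
  permutation matrix, and $f$ permutes the $2d$ orbits of oriented
  edges.  As $F$ acts freely on each of these orbits and $\Phi$ is
  bijective, $f$ is a bijection on oriented edges, and so is an
  automorphism of $T$.  Choose an oriented edge $e$.  Since
  $2d\leq 6n$, the map $f^q$ preserves the orbit of $e$.  Composing it
  with an element of $F$ gives an automorphism $f_1$ of $T$ that fixes
  $e$ and is $\Psi$-equivariant for some lift $\Psi$ of $\phi^q$.

  Collapse the edges outside the orbit of $e$.  The result is a
  minimal $F$-tree with one orbit of edges, and $f_1$ descends to an
  automorphism of it.  Let $v,v'$ be the endpoints of $e$ in this
  tree.  Their stabilizers $A,B$ are preserved by $\Psi$.  If $v$ and
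  $v'$ lie in different orbits, then $F=A*B$, and $A,B\neq1$ by
  minimality.  If $v'=tv$, then $F=A*\langle t\rangle$, and
  $\Psi(t)v=f_1(tv)=tv$ shows that $\Psi(t)\in tA$.
\end{proof}

\section{The Cyclic Case}
\label{sec:cyclic}

We can now carry out the induction.  Put $m_n=\prod_{i=1}^n(6i)!$, and
allow $n=1$ in the next statement.

\begin{prop}\label{prop:trichotomy}
  For every $\phi\in\Out(F_n)$, the power $\phi^{m_n}$ is trivial,
  doubles, or twists.
\end{prop}

\begin{proof}
  The group $\Out(F_1)$ has order two, so let $n\geq2$ and apply
  Proposition \ref{prop:split}.  If $\phi^{(6n)!}$ doubles, then so
  does $\phi^{m_n}$.  Otherwise let $\Psi_0$ be the lift provided
  there.  Then $\Psi=\Psi_0^{m_{n-1}}$ is a lift of $\phi^{m_n}$ that
  still satisfies (a) or (b).  In case (b), set $B=tAt^{-1}$.  In
  either case $A$ and $B$ are nontrivial $\Psi_0$-invariant free
  factors of rank less than $n$, and $\langle A,B\rangle=A*B$.

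  Since $m_r$ divides $m_{n-1}$ for $r<n$, the inductive hypothesis
  shows that each of $\Psi|_A$ and $\Psi|_B$ is inner, doubles, or
  twists.  The last two properties are inherited by $\phi^{m_n}$.  So
  we may assume that $\Psi$ acts on $A$ as conjugation by some
  $a\in A$, and on $B$ as conjugation by some $b\in B$.

  If $\Psi|_A$ is not the identity, choose $g\in A$ that does not
  commute with $a$.  Choose $h\in B\setminus\{1\}$ that commutes with
  $b$.  Then $h$ does not commute with $a$, and
  $\Psi(a,g,h)=(a,aga^{-1},h)$.  So $\phi^{m_n}$ twists.  The same
  argument applies if $\Psi|_B$ is not the identity.

  Finally, suppose that $\Psi$ is the identity on $A$ and on $B$, but
  not on $F$.  Then we are in case (b), and $\Psi(t)=tc$ for some
  $c\in A\setminus\{1\}$.  Take
  \begin{equation*}
    u=c^{-1},\qquad g=t^{-1}ct,\qquad h=tct^{-1}.
  \end{equation*}
  Neither $g$ nor $h$ commutes with $u$ in $A*\langle t\rangle$, and
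  $\Psi(u,g,h)=(u,ugu^{-1},h)$.  So $\phi^{m_n}$ twists in this case
  as well.
\end{proof}

Combining this with Lemma \ref{lem:heights} and \eqref{eq:tau}, we
recover \cite[Theorem 1.1]{Ali} with an explicit constant.

\begin{cor}\label{cor:gap}
  If $\phi\in\Out(F_n)$ has infinite order, then
  $\tau(\phi)\geq1/m_n$.\qed
\end{cor}

\section{The General Case}
\label{sec:general}

The remaining step is the argument of Conner and Button
\cite{Con,But}; see also Stepr\=ans \cite{Ste}.  It uses Minkowski's
theorem that a convex subset of $\mathbb{R}^r$ which is symmetric
about $0$ and has volume greater than $2^r$ contains a nonzero point
of $\mathbb{Z}^r$.

\begin{thm}\label{thm:main}
  Every abelian subgroup of $\Out(F_n)$ is finitely generated and
  undistorted.
\end{thm}

\begin{proof}
  Let $H$ be an abelian subgroup.  It is enough to prove the theorem
  for a subgroup of finite index in $H$, so we may assume that $H$ is
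  torsion-free of finite rank $r$.  For finitely generated $H$ this
  reduction is immediate.  In general it holds because $\Out(F_n)$ has
  a finite index subgroup of cohomological dimension $2n-3$ \cite{CV},
  and such a group has no torsion and contains no copy of
  $\mathbb{Z}^{2n-2}$.

  Identify $H$ with a group lying between $\mathbb{Z}^r$ and
  $\mathbb{Q}^r$.  By \eqref{eq:tau}, the function $\tau|_H$ extends
  by homogeneity to a seminorm on $\mathbb{Q}^r$.  This seminorm is
  bounded by a multiple of the $\ell^1$ norm, so it extends by
  continuity to a seminorm $\nu$ on $\mathbb{R}^r$.  The set
  $U=\{\nu<1/m_n\}$ is open, convex and symmetric, and by Corollary
  \ref{cor:gap} it meets $H$ only in $0$.  Thus $H$ is a lattice in
  $\mathbb{R}^r$, and in particular it is finitely generated.  By
  Minkowski's theorem $U$ has finite volume, so it contains no line
  and $\nu$ is a norm.

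  Word length on a lattice is comparable to any norm.  So there is a
  constant $C$ such that, for all $\phi\in H$,
  \begin{equation*}
    |\phi|_H\leq C\,\nu(\phi)=C\,\tau(\phi)\leq C\,|\phi| .\qedhere
  \end{equation*}
\end{proof}

\begin{thebibliography}{BFH00}

\bibitem[Ali02]{Ali} E.~Alibegovi\'c, \emph{Translation lengths in
    $\Out(F_n)$}, Geom. Dedicata \textbf{92} (2002), 87--93.

\bibitem[BFH00]{BFH} M.~Bestvina, M.~Feighn, and M.~Handel, \emph{The
    Tits alternative for $\Out(F_n)$. I. Dynamics of
    exponentially-growing automorphisms}, Ann. of Math. (2)
  \textbf{151} (2000), 517--623.

\bibitem[BH92]{BH} M.~Bestvina and M.~Handel, \emph{Train tracks and
    automorphisms of free groups}, Ann. of Math. (2) \textbf{135}
  (1992), 1--51.

\bibitem[But18]{But} J.~O. Button, \emph{Aspects of non positive
    curvature for linear groups with no infinite order unipotents},
  arXiv:1811.00898.

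\bibitem[Con00]{Con} G.~R. Conner, \emph{Discreteness properties of
    translation numbers in solvable groups}, J. Group Theory
  \textbf{3} (2000), 77--94.

\bibitem[CP11]{CP} M.~Clay and A.~Pettet, \emph{Relative twisting in
    Outer space}, arXiv:1107.3789.

\bibitem[CV86]{CV} M.~Culler and K.~Vogtmann, \emph{Moduli of graphs
    and automorphisms of free groups}, Invent. Math. \textbf{84}
  (1986), 91--119.

\bibitem[FH09]{FH-AB} M.~Feighn and M.~Handel, \emph{Abelian subgroups
    of $\Out(F_n)$}, Geom. Topol. \textbf{13} (2009), 1657--1727.

\bibitem[FH11]{FH-Recog} M.~Feighn and M.~Handel, \emph{The
    recognition theorem for $\Out(F_n)$}, Groups Geom. Dyn. \textbf{5}
  (2011), 39--106.

\bibitem[FLM01]{FLM} B.~Farb, A.~Lubotzky, and Y.~Minsky, \emph{Rank-1
    phenomena for mapping class groups}, Duke Math. J. \textbf{106}
  (2001), 581--597.

\bibitem[FM13]{FM} S.~Francaviglia and A.~Martino, \emph{Stretching
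    factors, metrics and train tracks for free products},
  arXiv:1312.4172.

\bibitem[Lym21]{Lym} R.~A. Lyman, \emph{Train track maps on graphs of
    groups}, arXiv:2102.02848.

\bibitem[Mut24]{Mut} J.~P. Mutanguha, \emph{On polynomial
    free-by-cyclic groups}, arXiv:2412.16150.

\bibitem[Sen81]{Sen} E.~Seneta, \emph{Non-negative matrices and Markov
    chains}, 2nd ed., Springer, 1981.

\bibitem[Ser80]{Ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Sta91]{Sta} J.~R. Stallings, \emph{Foldings of $G$-trees},
  Arboreal group theory (Berkeley, CA, 1988), Springer, 1991,
  355--368.

\bibitem[Ste85]{Ste} J.~Stepr\=ans, \emph{A characterization of free
    abelian groups}, Proc. Amer. Math. Soc. \textbf{93} (1985),
  347--349.

\bibitem[Wig16]{Wig} D.~Wigglesworth, \emph{Distortion for abelian
    subgroups of $\Out(F_n)$}, arXiv:1612.01134.

\end{thebibliography}

\end{document}
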